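\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb Z}

\title{A $\Z^3$-walk without collinear triples, read off the dragon curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take the western endpoint of each horizontal edge of the Heighway dragon, and
use time as a third coordinate.  No three of the resulting points are
collinear.  This gives a simpler proof, with smaller steps, of the theorem of
Cambie and Kalviainen that settled Erd\H{o}s Problem~193.
\end{abstract}

\begin{theorem}
Some infinite sequence of distinct points $P_0,P_1,\ldots$ of $\Z^3$ contains
no collinear triple and satisfies
\[
 P_{n+1}-P_n\in\{(0,\pm1,1),\ (\pm1,\pm1,2),\ (0,\pm1,3)\}
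 \qquad(n\geq0).
\]
These are eight vectors in $\{-1,0,1\}^2\times\{1,2,3\}$, so the statement
contains the theorem of \textup{\cite{CK}}, which allows sixteen vectors in
$\{-2,\ldots,2\}^2\times\{1,\ldots,7\}$.
\end{theorem}

\begin{proof}
For $u\in\{\pm1,\pm i\}$, the number $(1+i)u$ is one of $\pm1\pm i$, so it
splits uniquely into a horizontal and a vertical unit step.  We may therefore
define a sequence by $u_0=1$ and
\begin{equation}\label{eq:dragon}
 u_{2n}+u_{2n+1}=(1+i)u_n,
 \qquad u_{2n}\in\{\pm1\},\qquad u_{2n+1}\in\{\pm i\}.
\end{equation}
The path with vertices $z_n=\sum_{0\leq r<n}u_r$ is the Heighway dragon.
Summing \eqref{eq:dragon} gives $z_{2n}=(1+i)z_n$.

For $0\leq m<n$, let $q(m,n)=|z_n-z_m|^2/(n-m)$.  Then
\begin{equation}\label{eq:moves}
 q(2m,2n)=q(m,n),
 \qquad\text{and}\qquad
 q(m+1,n+1)=q(m,n)\ \text{ when }u_m=u_n,
\end{equation}
because the numerator and denominator both double in the first case and are
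unchanged in the second.  Call a rational number \emph{odd} if it is a
quotient of two odd integers.  We show that
\begin{equation}\label{eq:odd}
 q(m,n)\text{ is odd whenever $n-m$ is odd or $u_m=u_n$.}
\end{equation}
Each unit step changes the parity of $x^2+y^2$, so
$|z_n-z_m|^2\equiv n-m\pmod2$.  This covers odd $n-m$.  For $u_m=u_n$, use
induction on $n-m$.  Since horizontal and vertical steps alternate, we have
$m=2a+\varepsilon$ and $n=2b+\varepsilon$ with a common
$\varepsilon\in\{0,1\}$.  By \eqref{eq:moves},
\[
 q(m,n)=q(m+\varepsilon,n+\varepsilon)=q(a+\varepsilon,b+\varepsilon).
\]
If $b-a$ is odd, we are done.  Otherwise $u_a=\pm u_b$, and by
\eqref{eq:dragon} the minus sign would force $u_m=-u_n$.  So $u_a=u_b$, and
the last term equals $q(a,b)$, which is odd by induction.

Now take the western endpoint of the horizontal edge from $z_{2n}$ to
$z_{2n+1}$, together with its time:
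\[
 h_n=\begin{cases}
  2n&\text{if }u_{2n}=1,\\
  2n+1&\text{if }u_{2n}=-1,
 \end{cases}
 \qquad
 P_n=(\Re z_{h_n},\Im z_{h_n},h_n).
\]
The heights $h_n$ increase strictly.  For $m<n$, either $h_n-h_m$ is odd, or
else $u_{2m}=u_{2n}$ and $q(h_m,h_n)=q(2m,2n)$ by \eqref{eq:moves}.  Either
way, \eqref{eq:odd} shows that $q(h_m,h_n)$ is odd.

Between times $h_n$ and $h_{n+1}$ the dragon makes one step east if
$u_{2n}=1$, then the vertical step $u_{2n+1}$, and then one step west if
$u_{2n+2}=-1$.  Thus $P_{n+1}-P_n$ is one of the eight listed vectors.

Finally, suppose that a line passes through $P_a,P_b,P_c$, where $a<b<c$.
Along it, the planar displacement is a fixed complex multiple $\lambda$ of the
gain in height.  Hence $q(h_m,h_n)=|\lambda|^2(h_n-h_m)$ for $m<n$ in
$\{a,b,c\}$, and so
\[
 q(h_a,h_b)+q(h_b,h_c)=q(h_a,h_c).
\]
Clearing the odd denominators leaves two odd integers with an odd sum, a
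contradiction.
\end{proof}

\paragraph{Attribution and AI disclosure.}
The problem was posed by Gerver and Ramsey~\cite{GR} and solved by Cambie and
Kalviainen~\cite{CK}.  The arithmetic mechanism used above is theirs: lift a
Gaussian walk that is self-similar under $1+i$, show by halving that a squared
chord and its duration have the same $2$-adic valuation, and reach a parity
contradiction.  The oddness of $q$ restates that valuation identity, and its
additivity along a line replaces their comparison of slope valuations.

Their planar walk has steps $i^{s_2(n)}$, where $s_2$ is the binary digit sum.
They rescale it and attach a planar offset and a height offset to each of its
four directions.  They must then prove a second valuation identity, in three
cases, and estimate the modified steps.  The simplification here is to use the
dragon, whose horizontal edges occur at every second step.  Only east and west
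then need to be distinguished, and the choice of endpoint does this.  Our
points are vertices of the lifted curve itself, so the rescaling, the offsets,
the cases modulo~$4$ and the step estimate all disappear.

Shallit~\cite{S} adapted \cite{CK} to unit steps in $\mathbb N^{16}$.  Cambie,
Kalviainen and Shallit~\cite[Theorem~3]{CKS} reached $\mathbb N^6$, and thus
six step types, with another Gaussian walk and two families of offsets.
Passing to a subsequence of a lifted walk appears in \cite[Theorem~9]{CKS},
where a ternary walk is used to avoid four collinear points.  The dragon curve
is Heighway's, and its study through Gaussian integers goes back to Davis and
Knuth~\cite{DK}.  The proof above assumes no result from these papers.  This
note was written by an AI system and has not been formalized.

{\footnotesize\raggedright
\begin{thebibliography}{9}
\bibitem{CK}
S.~Cambie and E.~Kalviainen,
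An infinite small-step $\Z^3$-walk with no collinear triple,
arXiv:2609.01766 (2026).

\bibitem{CKS}
S.~Cambie, E.~Kalviainen and J.~Shallit,
Brown--Gerver--Ramsey theorems in small dimensions,
arXiv:2609.20366 (2026).

\bibitem{DK}
C.~Davis and D.~E.~Knuth,
Number representations and dragon curves I, II,
\emph{J. Recreational Math.} \textbf{3} (1970), 66--81, 133--149.

\bibitem{GR}
J.~L.~Gerver and L.~T.~Ramsey,
On certain sequences of lattice points,
\emph{Pacific J. Math.} \textbf{83} (1979), 357--363.

\bibitem{S}
J.~Shallit,
An infinite walk in $\mathbb N^{16}$, using only unit steps, with no three
collinear points, arXiv:2609.05780 (2026).
\end{thebibliography}
\par}

\end{document}
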